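\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Tight Bounds for the Oriented Diameter of Vertex-Multiplications}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{vertex-multiplication} of a graph is obtained by replacing every vertex with an independent set of at least two copies and every edge with a complete bipartite graph. For $d \geq 3$, let $h(d)$ be the least integer such that every vertex-multiplication of every graph of diameter $d$ has an orientation of diameter at most $h(d)$. It is known that $h(d) \leq d+2$, and it was conjectured that $h(d) \leq d+1$ for all $d \geq 3$ [Koh and Tay, Discrete Math., 2000]. We disprove this conjecture by showing that $h(d) = d+2$ for every $d \geq 4$. The case $d=3$ is left open. For even $d$ our counterexamples are bipartite, and the simplest of them is the subdivision of a large complete bipartite graph. On the positive side, we show that if a $k$-colourable graph has diameter $d \geq 2k+1$ and every vertex receives at least three copies, then there is an orientation of diameter exactly $d$.
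\end{abstract}

\section{Introduction}
\label{secIntro}

Graphs in this article are finite, simple and undirected. An \emph{orientation} of a graph turns each edge into one of the two possible arcs. The \emph{distance} from $u$ to $v$ in a graph or digraph is the least number of edges on a walk from $u$ to $v$, where arcs have to be followed forwards. The \emph{diameter} is the largest distance between two vertices. The \emph{oriented diameter} of a graph is the least diameter among its orientations.

Let $G$ be a connected graph and let $s(v) \geq 2$ be an integer for each vertex $v$. The \emph{vertex-multiplication} $G^{(s)}$ has $s(v)$ \emph{copies} $v^0, \ldots, v^{s(v)-1}$ of each vertex $v$, and $u^i$ is adjacent to $v^j$ exactly when $uv \in E(G)$. We write $G^{(2)}$ when every vertex has two copies. In an orientation of $G^{(s)}$, a \emph{lift} of a walk $v_0, \ldots, v_\ell$ of $G$ is a directed walk whose $i$-th vertex is a copy of $v_i$ for each $i$. Every directed walk is a lift of a walk of $G$ of the same length.

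Robbins \cite{robbins} proved in 1939 that a connected graph has finite oriented diameter exactly when it has no bridge. Chv\'atal and Thomassen \cite{ct} showed in 1978 that, in the worst case, the oriented diameter of a bridgeless graph is quadratic in its diameter. In 2000, Koh and Tay found that duplicating the vertices removes almost all of this loss.

\begin{theorem}[Koh and Tay \cite{kt}]\label{thmKT}
If $G$ is a connected graph of diameter $d$ with at least three vertices, then every vertex-multiplication of $G$ has oriented diameter $d$, $d+1$ or $d+2$.
\end{theorem}

The three values define the classes known as $\mathcal{C}_0$, $\mathcal{C}_1$ and $\mathcal{C}_2$. The class $\mathcal{C}_2$ contains vertex-multiplications of some graphs of diameter at most $2$, such as large stars. Koh and Tay expected it to contain nothing else. For $d \geq 3$, let $h(d)$ be the largest oriented diameter of a vertex-multiplication of a graph of diameter $d$.

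\begin{conjecture}[Koh and Tay \cite{kt}]\label{conjKT}
For every $d \geq 3$, we have $h(d) \leq d+1$.
\end{conjecture}

\paragraph{Our results.}
We show that $h(d) = d+2$ for every $d \geq 4$. Thus Conjecture~\ref{conjKT} is false, and the upper bound in Theorem~\ref{thmKT} cannot be lowered for any of these diameters. As far as we know, no member of $\mathcal{C}_2$ with $d \geq 3$ was known before. Even diameters are treated in Section~\ref{secEven} and odd diameters in Section~\ref{secOdd}. Our arguments do not decide whether $h(3)$ is $4$ or $5$.

Our arguments bear some resemblance to the method by which Babu, Benson and Rajendraprasad \cite{bbr} bound the oriented radius of mixed multigraphs. They split a graph into pieces, each of which has two mirror-image orientations. One favours outward travel and the other favours inward travel, and the choices are made so as to balance the two totals. Their lower bound uses a graph in which most directions are forced, and either outcome of the remaining choice is bad for some vertex.

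In our setting, the complete bipartite graphs between copies are the pieces. With three copies of each vertex, balancing works whenever the two mirror images can be interleaved along all shortest paths. This gives orientations of optimal diameter for several classes of graphs (Section~\ref{secUpper}). With two copies, we force the pieces along certain paths to be directed $4$-cycles. On a path of odd length, the two totals then differ modulo $2$ however the mirror images are chosen, and one of the two directions of travel fails. For even diameters, a related parity obstruction comes from passing through a vertex along two identically oriented pieces.

\subsubsection*{Further Literature}

Work on Conjecture~\ref{conjKT} has proceeded by verifying it in special cases. Koh and Tay \cite{kt} showed that $G^{(s)}$ lies in $\mathcal{C}_0$ when $d \geq 4$ and every vertex has at least four copies. They also confirmed the conjecture for trees \cite{kttrees}. Cycles were studied in detail by Ng and Koh \cite{ngkoh}, and trees of small diameter and Cartesian products by Wong and Tay \cite{wt1,wt2}. Gutin, Koh, Tay and Yeo \cite{gkty} extended Theorem~\ref{thmKT} to digraphs. Since a graph can be read as a symmetric digraph, our examples also rule out the digraph version of the conjecture. An account of the early results is given in the survey \cite{ktsurvey}.

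For bridgeless graphs in general, Ai et al.\ \cite{ai} recently showed that the largest oriented diameter for diameter $d$ lies between $\lceil d^2/2\rceil + d$ and $\lceil d^2/2\rceil + d + 18$.

Two of the tools below are well known. Two vertices with the same out-neighbours in a set cannot be joined by a directed path of length two through that set. This observation underlies the results on complete bipartite graphs, such as that of \v{S}olt\'es \cite{soltes}. Placing copies of a graph on the hyperedges of a hypergraph of large girth and large chromatic number \cite{eh} is a method of Ne\v{s}et\v{r}il and R\"odl \cite{nr}.

\section{Upper Bound for Some Special Classes of Graphs}
\label{secUpper}

Let $G$ be a connected graph of diameter $d \geq 1$. Let $\lambda(G)$ be the least integer $\lambda$ for which $G$ has an orientation $D$ such that no directed path of $D$ with more than $\lambda$ arcs is a shortest path of $G$. Clearly $\lambda(G) \geq 1$. The following algorithm uses $D$ to choose between two mirror-image orientations of each piece.

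\subsection*{Algorithm {\sc Spread}}

\emsec{Input:} An orientation $D$ of $G$ attaining $\lambda = \lambda(G)$, and integers $s(v) \geq 3$.

\emsec{Output:} An orientation of $G^{(s)}$ of diameter at most $\max\{d, 2\lambda+3\}$.

\emsec{Stage $1$.} Give the copy $v^i$ the \emph{residue} $i \bmod 3$. All three residues occur among the copies of each vertex.

\emsec{Stage $2$.} For each arc $uv$ of $D$, orient the edge $u^iv^j$ from $v^j$ to $u^i$ if its ends have the same residue, and from $u^i$ to $v^j$ otherwise.

\medskip
Call a step of a walk in $G$ \emph{forward} if it follows an arc of $D$, and \emph{backward} otherwise. In a lift, a backward step keeps the residue, while a forward step adds $1$ or $2$ to it, as we please. Every element of $\Z_3$ is a sum of $f$ nonzero elements when $f \geq 2$. Hence a walk from $u$ to $v$ with at least two forward steps has a lift from any copy of $u$ to any copy of $v$.

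Let $P$ be a shortest path from $u$ to $v$, where $u=v$ is allowed. Every run of consecutive backward steps of $P$ has length at most $\lambda$. Going along an edge and straight back adds two steps to a walk, exactly one of which is forward. There are three cases.
\begin{itemize}
\item If $P$ has at least two forward steps, we use $P$ itself, which has length at most $d$.
\item If $P$ has one forward step, its length is at most $2\lambda+1$. One detour gives a suitable walk of length at most $2\lambda+3$.
\item If $P$ has no forward step, its length is at most $\lambda$. Two detours give a suitable walk of length at most $\lambda+4 \leq 2\lambda+3$.
\end{itemize}
We have obtained the following bound.

\begin{theorem}\label{thmUpper}
If $G$ is a connected graph of diameter $d \geq 1$ and $s(v) \geq 3$ for every $v$, then $G^{(s)}$ has oriented diameter at most $\max\{d, 2\lambda(G)+3\}$.
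\end{theorem}

Orienting the edges of a properly $k$-coloured graph towards the larger colour gives $\lambda(G) \leq k-1$. A transitive orientation gives $\lambda(G) = 1$. Since no orientation of $G^{(s)}$ has diameter less than $d$, we get a corollary.

\begin{corollary}\label{corUpper}
Let $G$ have diameter $d$ and let $s(v) \geq 3$ for every $v$. Then $G^{(s)}$ has oriented diameter exactly $d$ if $G$ is $k$-colourable and $d \geq 2k+1$, or if $G$ is a comparability graph and $d \geq 5$.
\end{corollary}

\section{Lower Bound for Even Diameters}
\label{secEven}

A \emph{box} in $[n]^m$ is a set of the form $\{a_1,b_1\} \times \cdots \times \{a_m,b_m\}$ with $a_j \neq b_j$ for every $j$. We need a standard consequence of the pigeonhole principle, whose proof is recalled in the appendix.

\begin{lemma}\label{lemBox}
For all positive integers $c$ and $m$ there is an $n$ such that every colouring of $[n]^m$ with $c$ colours has a monochromatic box.
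\end{lemma}

Let $d = 2m$ with $m \geq 2$, and let $q \geq 2$ be any integer. Take $n$ from Lemma~\ref{lemBox} with $c = 2^{2qm}$. We call the elements of $[n]^m$ \emph{points}. A \emph{line in direction $j$} is a set of $n$ points which agree in every coordinate except the $j$-th. Let $G_d$ be the bipartite graph on the points and lines in which each point is adjacent to the $m$ lines containing it.

Two points that differ in $k$ coordinates are at distance $2k$. Given a point and a line, some point of the line differs from the given point in at most $m-1$ coordinates. So a point and a line are at distance at most $2m-1$, and two lines are at distance at most $2m$. Thus $G_d$ has diameter $d$.

Give each point two copies and each line $q$ copies, and consider any orientation of the resulting graph. For a point $x$ and a direction $j$, there are $2q$ edges between the copies of $x$ and the copies of the line through $x$ in direction $j$. Colour $x$ with the list of the directions of all these $2qm$ edges. By Lemma~\ref{lemBox}, some box $B = \{a_1,b_1\} \times \cdots \times \{a_m,b_m\}$ is monochromatic.

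\emsec{Observation $1$.} Let $x$ and $z$ be two points of $B$ on a line $L$. Every lift of the path $x,L,z$ that starts at $x^i$ ends at $z^{1-i}$. Indeed, if $x^i \to L^k$ is an arc, then so is $z^i \to L^k$, because $x$ and $z$ have the same colour.

\medskip
Now let $x = (a_1,\ldots,a_m)$ and $y = (b_1,\ldots,b_m)$, and consider a walk from $x$ to $y$ of length at most $d+1$. Its length is even, so it passes through at most $m$ lines. Each passage changes at most one coordinate, and all $m$ coordinates have to change. Hence there are exactly $m$ passages, and each of them changes a different coordinate $j$ from $a_j$ to $b_j$. In particular, all the points of the walk lie in $B$.

By Observation~1, a lift of this walk that starts at $x^0$ ends at $y^{m \bmod 2}$. The other copy of $y$ is therefore at distance at least $d+2$ from $x^0$. Together with Theorem~\ref{thmKT}, this gives the result of this section.

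\begin{theorem}\label{thmEven}
For every even $d \geq 4$ there is a bipartite graph $G_d$ of diameter $d$ such that $G_d^{(2)}$ has oriented diameter $d+2$. Moreover, for any given $q \geq 2$, the graph can be chosen so that this still holds when all the vertices on one of its sides receive $q$ copies.
\end{theorem}

The graph $G_4$ is $K_{n,n}$ with every edge subdivided once. For $q=2$ there are $256$ colours. A subset of $[n]^2$ containing no box has at most $n^{3/2}+n$ points \cite{kst}, so $n = 2^{17}$ is enough. By Theorem~\ref{thmUpper}, the oriented diameter drops to at most $d+1$ once every vertex of $G_d$ receives at least three copies.

\section{Lower Bound for Odd Diameters}
\label{secOdd}

Let $d \geq 5$ be odd and put $t = d-2$. Let $Z$ be the graph obtained from $K_{17}$ by replacing each edge with a path of length $t$. The $17$ original vertices are the \emph{branch vertices} of $Z$. The construction uses two auxiliary graphs, whose existence is proved in the appendix.

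\begin{lemma}\label{lemF}
There is a graph $F$ of girth greater than $2t+1$ which has more than $28|V(F)|$ pairwise edge-disjoint subgraphs isomorphic to $Z$.
\end{lemma}

\begin{lemma}\label{lemGamma}
Let $\mathcal{K}$ be a nonempty finite set and $c$ a positive integer. There is a triangle-free graph $\Gamma$, each edge of which carries one label from $\mathcal{K}$, with the following properties. Every vertex is non-adjacent to some other vertex. In every colouring of $V(\Gamma)$ with $c$ colours, some colour class contains an edge of every label.
\end{lemma}

Fix a graph $F$ as in Lemma~\ref{lemF}. Because of its girth, a path of length $t$ in $F$ is the only path of length at most $t+1$ between its ends.

In an orientation of $F^{(2)}$, call an edge $uv$ of $F$ \emph{cyclic} if the four edges between the copies of $u$ and $v$ form a directed $4$-cycle. We read the indices of copies in $\Z_2$. An edge $uv$ is cyclic exactly when there is a $\sigma \in \Z_2$ for which its four arcs are
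\[
u^i \to v^{i+\sigma} \quad\text{and}\quad v^i \to u^{i+\sigma+1} \qquad (i \in \Z_2).
\]
So a cyclic edge keeps the index in one direction of travel and changes it in the other. The two values of $\sigma$ give the two mirror images. Adding up these changes along a path, we see that the two totals cannot be balanced when the length is odd.

\emsec{Observation $2$.} Let $P$ be a path of odd length all of whose edges are cyclic. In one of the two directions of $P$, every lift starts and ends at copies with the same index.

\medskip
The next lemma says that cyclic edges are forced.

\begin{lemma}\label{lemCyclic}
Consider an orientation of $F^{(2)}$ in which every path of length $t$ of $F$ has a lift in each of its two directions. Then $F$ has a subgraph isomorphic to $Z$ all of whose edges are cyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemF}, it suffices to show that at most $28|V(F)|$ edges are not cyclic. Suppose that there are more. Choose a partition $(X,Y)$ of $V(F)$ such that at least half of them join $X$ to $Y$. The \emph{type} of an edge $xy$ with $x \in X$ and $y \in Y$ is the $2 \times 2$ matrix $M$ in which $M_{ij} = 1$ if $x^i \to y^j$, and $M_{ij} = 0$ if $y^j \to x^i$. The edge is cyclic exactly when $M$ is a permutation matrix, which leaves $14$ other types.

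Hence more than $|V(F)|$ edges share a type $M$ that is not a permutation matrix. These edges contain a cycle, and the cycle has length greater than $2t+1$. It therefore contains a path of length $t \geq 3$ that starts in $X$. Let $x_1,y_1,x_2,y_2$ be the first four vertices of this path. By assumption, they can be lifted in both directions.

A lift $x_1^i \to y_1^j \to x_2^k \to y_2^l$ gives $M_{ij} = 1$, $M_{kj} = 0$ and $M_{kl} = 1$. Here $i \neq k$ and $j \neq l$, so $M$ has two ones in different rows and different columns. A lift $y_2^l \to x_2^k \to y_1^j \to x_1^i$ in the opposite direction, with indices of its own, gives $M_{kl} = 0$, $M_{kj} = 1$ and $M_{ij} = 0$. So $M$ also has two zeros in different rows and different columns. Thus $M$ is a permutation matrix, a contradiction.
\end{proof}

Let $\mathcal{K}$ be the family of all sets of at least two vertices of $F$ which are pairwise at distance exactly $t$. It contains the pair of ends of every path of length $t$, and the set of branch vertices of every subgraph isomorphic to $Z$. Take $\Gamma$ from Lemma~\ref{lemGamma} for this family and for $c = 2^{4|E(F)|}$, the number of orientations of $F^{(2)}$.

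\subsection*{Construction of $G_d$}

\emsec{Stage $1$.} For each $a \in V(\Gamma)$, take a separate graph $F_a$ isomorphic to $F$. We write $v_a$ and $P_a$ for the images in $F_a$ of a vertex $v$ and a path $P$ of $F$. The vertices of these graphs are the \emph{core vertices}.

\emsec{Stage $2$.} For each edge $ab$ of $\Gamma$, with label $K$, and each $v \in K$, add a vertex $x(v,ab)$ adjacent to $v_a$ and $v_b$. We call it a \emph{tip} on $ab$. No further edges will be added at a tip.

\emsec{Stage $3$.} Add the following paths, called \emph{links}, each with its own new internal vertices.
\begin{itemize}
\item For every two distinct non-adjacent vertices $a,b$ of $\Gamma$ and all $u,v \in V(F)$, join $u_a$ to $v_b$ by a link of length $t$.
\item For every $a \in V(\Gamma)$ and every two vertices $u,v$ whose distance in $F$ exceeds $t+1$, join $u_a$ to $v_a$ by a link of length $t+1$.
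\end{itemize}

\emsec{Stage $4$.} For each internal vertex $z$ of a link, attach a new path of length $(t-1)/2$ from $z$ to a new vertex $z^*$. Make all the vertices $z^*$ pairwise adjacent.

\begin{lemma}\label{lemRoutes}
Let $x = x(v,ab)$ and $y = x(w,ab)$ be distinct tips on the same edge $ab$, and let $P$ be the path of length $t$ from $v$ to $w$ in $F$. The only walks of length at most $d+1$ from $x$ to $y$ in $G_d$ are $x,P_a,y$ and $x,P_b,y$. Moreover, $G_d$ has diameter $d$.
\end{lemma}

\begin{proof}
Let $Q$ be a path of length at most $t+1$ from $\{v_a,v_b\}$ to $\{w_a,w_b\}$. We claim that $Q$ is $P_a$ or $P_b$.

If $Q$ uses an edge from Stage~4, then it runs from an internal vertex $z$ of a link to $z^*$, through the clique, and back to another internal vertex of a link. This takes at least $t$ edges. As the ends of $Q$ are core vertices, $Q$ has at least two more edges, which is impossible.

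So if $Q$ uses an edge of a link, it contains the whole link. A link of length $t+1$ would be all of $Q$, but $v$ and $w$ are at distance only $t$ in $F$. If the link has length $t$, then $Q$ has at most one other edge. That edge joins two core vertices, so it lies in a single graph $F_e$. Both ends of the link then lie in $F_a \cup F_b$. This is impossible, since $a$ and $b$ are adjacent.

Hence $Q$ consists of core vertices and tips. The two neighbours of a tip are images of the same vertex of $F$. If $Q$ passed through a tip, its edges between core vertices would give a walk of length at most $t-1$ from $v$ to $w$ in $F$. So $Q$ lies in $F_a$ or in $F_b$, and the claim follows from the girth of $F$.

In particular, the sets $\{v_a,v_b\}$ and $\{w_a,w_b\}$ are at distance $t$. A walk of length at most $t+1$ between them is thus a path, since cutting out a closed subwalk saves at least two edges. Deleting the first and last edges of a walk from $x$ to $y$ now gives the first assertion. It also shows that the diameter is at least $t+2 = d$.

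For the upper bound, let $W$ be the set of vertices added in Stages 3 and 4. Any two of them are at distance at most $t$, by way of the clique. Every core vertex is an end of a link, and so has a neighbour in $W$. Every tip has a core neighbour. Hence two vertices are at distance at most $t+2$ if one of them is in $W$, or if both are core vertices.

It remains to consider a tip $x = x(v,ab)$ together with a core vertex or another tip. If $e \notin \{a,b\}$, then $e$ is non-adjacent to $a$ or to $b$, because $\Gamma$ is triangle-free. So every vertex of $F_e$ is joined to $v_a$ or $v_b$ by a link of length $t$, and is within distance $t+1$ of $x$. Every tip on an edge other than $ab$ has a neighbour in such an $F_e$, and so is within distance $t+2$ of $x$. The other tips on $ab$ are at distance $t+2$ from $x$. Finally, if $e \in \{a,b\}$, then every vertex of $F_e$ is within distance $t+1$ of $v_e$, by the second kind of link.
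\end{proof}

Suppose now that $G_d^{(2)}$ has an orientation of diameter at most $d+1$. Colour each $a \in V(\Gamma)$ with the orientation of $F^{(2)}$ that appears on $F_a^{(2)}$. By Lemma~\ref{lemGamma}, there is a single orientation $\vec{F}$ of $F^{(2)}$ with the following property. For every $K \in \mathcal{K}$, some edge $ab$ with label $K$ has both $F_a^{(2)}$ and $F_b^{(2)}$ oriented as $\vec{F}$. We say that such an edge \emph{represents} $K$.

Let $P$ be any path of length $t$ in $F$, with ends $v$ and $w$, and let $ab$ represent $\{v,w\}$. There is a directed path of length at most $d+1$ from $x(v,ab)^0$ to $x(w,ab)^0$. By Lemma~\ref{lemRoutes}, it contains a lift of $P_a$ or of $P_b$. So $P$ has a lift from $v$ to $w$ in $\vec{F}$, and by symmetry it has one from $w$ to $v$. By Lemma~\ref{lemCyclic}, some subgraph $Z'$ of $F$ isomorphic to $Z$ has only cyclic edges in $\vec{F}$.

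Let $K$ be the set of branch vertices of $Z'$, and now let $ab$ represent $K$. For $v \in K$, define
\[
O(v) = \{(e,i) \in \{a,b\} \times \Z_2 \mid x(v,ab)^0 \to v_e^i \text{ is an arc}\}.
\]
There are $16$ possible sets and $17$ branch vertices, so $O(v) = O(w)$ for two distinct $v,w \in K$. Let $P$ be the path of length $t$ between them in $Z'$. By Observation~2, we can name $v$ and $w$ so that every lift of $P$ from $v$ to $w$ keeps the index.

Put $x = x(v,ab)$ and $y = x(w,ab)$. By Lemma~\ref{lemRoutes}, a directed path of length at most $d+1$ from $x^0$ to $y^0$ has the form
\[
x^0 \to v_e^i \to \cdots \to w_e^i \to y^0
\]
for some $e \in \{a,b\}$ and $i \in \Z_2$. Its first arc shows that $(e,i) \in O(v)$. Its last arc shows that $(e,i) \notin O(w)$. This contradicts $O(v) = O(w)$. In view of Theorem~\ref{thmKT}, we have proved the following.

\begin{theorem}\label{thmOdd}
For every odd $d \geq 5$ there is a graph $G_d$ of diameter $d$ such that $G_d^{(2)}$ has oriented diameter $d+2$.
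\end{theorem}

Theorems \ref{thmKT}, \ref{thmEven} and \ref{thmOdd} combine to give our main result.

\begin{theorem}\label{thmMain}
For every $d \geq 4$, we have $h(d) = d+2$. In particular, Conjecture~\ref{conjKT} is false.
\end{theorem}

One diameter remains. Suppose that a vertex $v$ has two pendant neighbours. In a strongly connected orientation of $G^{(2)}$, each of their four copies has one copy of $v$ as its in-neighbour and the other as its out-neighbour. Two of the four are oriented alike, and these are at distance at least $4$. Hence $h(3) \in \{4,5\}$.

The construction above does not extend to $d=3$. The path $P$ would then be a single edge, while Lemma~\ref{lemCyclic} needs three consecutive edges. We suspect that this is the one case in which the bound proposed by Koh and Tay is correct.

\begin{conjecture}
$h(3) = 4$.
\end{conjecture}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemBox}]
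We use induction on $m$. For $m=1$, take $n = c+1$. For $m \geq 2$, let $p$ be a suitable value for $m-1$, and put $n = c^{p^{m-1}} + p$. Two of the $n$ slices $[p]^{m-1} \times \{j\}$ are coloured identically. A monochromatic box in one of them, together with its translate in the other, is a monochromatic box of $[n]^m$.
\end{proof}

A \emph{cycle of length $j \geq 2$} in a hypergraph is a cycle of length $2j$ in its vertex--hyperedge incidence graph. The other two lemmas follow from a theorem of Erd\H{o}s and Hajnal.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{eh}]\label{thmEH}
For all integers $r \geq 2$, $c \geq 1$ and $g \geq 2$, there is a finite $r$-uniform hypergraph with no cycle of length at most $g$ such that every colouring of its vertices with $c$ colours has a monochromatic hyperedge.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lemF}]
Apply Theorem~\ref{thmEH} with $r = |V(Z)|$, $c = 29r$ and $g = 2t+1$. Repeatedly delete a vertex lying in fewer than $c$ hyperedges, together with those hyperedges. If all the vertices were deleted, we could colour them greedily in reverse order without creating a monochromatic hyperedge, since each hyperedge forbids at most one colour. So we are left with a nonempty hypergraph, on a vertex set $V$, with minimum degree at least $c$. It has at least $c|V|/r = 29|V|$ hyperedges.

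Place a graph isomorphic to $Z$ on each hyperedge, and let $F$ be the union of these graphs. They are edge-disjoint, because two hyperedges share at most one vertex.

A cycle inside one of these graphs has length at least $3t > 2t+1$. Any other cycle $C$ of $F$ splits into $j$ maximal paths that each lie in one of these graphs, where $2 \leq j \leq |C|$. The ends of these paths and the corresponding hyperedges form a closed walk of length $2j$ in the incidence graph which never immediately retraces an edge. Such a walk contains a cycle. Hence $|C| \geq j > 2t+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemGamma}]
Apply Theorem~\ref{thmEH} with $r = 2|\mathcal{K}|$, the given $c$, and $g = 3$. Place a perfect matching on each hyperedge, and give its edges distinct labels from $\mathcal{K}$. Let $\Gamma$ be the union of these matchings together with one extra isolated vertex. The isolated vertex ensures that every vertex is non-adjacent to some other vertex.

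Two hyperedges share at most one vertex, so no edge receives two labels. The three edges of a triangle would come from three different hyperedges and would give a cycle of length $3$ in the hypergraph. So $\Gamma$ is triangle-free. Finally, a monochromatic hyperedge contains an edge of every label.
\end{proof}

\end{document}
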